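\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\def\G{\Gamma}
\def\R{\mathbb R}
\def\cG{\mathcal G}
\def\cE{\mathcal E}
\def\cJ{\mathcal J}
\def\cP{\mathcal P}

\title[MLS rigidity from sets of full growth]{Marked Length Spectrum Rigidity from Sets of Full Exponential Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that two closed negatively curved manifolds with the same fundamental group either have the same marked length spectrum, or assign the same length to only an exponentially small proportion of the conjugacy classes. No assumption is made on the dimension, the pinching or the entropies. Hence every set of closed geodesics of full exponential growth rate is spectrally rigid. This growth condition is optimal, and the result confirms a conjecture of Cantrell in a stronger form. In particular, a negatively curved surface is determined up to isometry by the marked lengths of any such set. The proof differentiates the cross ratio along sets of exponentially small measure by means of a semialgebraic Sard lemma.
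\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivations}

Let $M$ be a closed manifold with a smooth Riemannian metric of negative sectional curvature, and let $\G=\pi_1(M)$. Every non-trivial conjugacy class of $\G$ is represented by exactly one closed geodesic. The function recording its length is the \emph{marked length spectrum} (MLS). Burns and Katok \cite{BK85} conjectured that the MLS determines the metric. This holds for surfaces \cite{Ota90,Cro90}, when one of the two metrics is locally symmetric \cite{Ham99,BCG95}, and for nearby metrics \cite{GL19}.

The hypothesis in these theorems involves all closed geodesics, and one would like to know how many are needed. Wan, Xu and Yang \cite[\S1.3]{WXY} discuss this problem for pairs of group actions with contracting elements. We consider its Riemannian form. A set $E$ of conjugacy classes is \emph{spectrally rigid} if any two negatively curved metrics whose marked lengths agree on $E$ have the same MLS.

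\begin{question}\label{Que}
Which growth condition on $E$ forces it to be spectrally rigid?
\end{question}

Structured examples of rigid sets include homology classes \cite{GRH1}, co-amenable subgroups \cite{CR25} and confined subgroups \cite{WXY}. There are two kinds of results which use only the size of $E$.

The first kind assumes that the two metrics have \emph{equal entropies} and measures $E$ with one of them. Then full exponential growth suffices, by convexity properties of the Manhattan curve. This is due to Cantrell and Reyes \cite{CR25}, and a conditional extension to groups with contracting elements is given in \cite[\S1.4]{WXY}. Equality of entropies is a hypothesis on the whole spectrum, so these results do not show that $E$ is spectrally rigid.

The second kind makes no such assumption. Sawyer \cite{Saw20} treated sets with subexponential complement on surfaces, and Dilsavor and Marshall Reber \cite{DMR24} treated sets of positive upper density. The best result so far is due to Cantrell \cite{Can26}. If $E(T)$ is the proportion of closed geodesics of length less than $T$ which lie in $E$, then $E$ is rigid provided that $\limsup\sqrt T\,E(T)=\infty$. He shows that $T^{-1/2}$ is the exact threshold for metric graphs. For manifolds, he conjectures that any polynomial lower bound on $E(T)$ should suffice.

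\subsection{MLS rigidity from sets of full growth}

Throughout the paper, $M_1$ and $M_2$ are closed smooth Riemannian manifolds of negative sectional curvature, with fundamental groups identified with $\G$ and marked length spectra $\ell_1,\ell_2$. To measure size, we fix a proper cocompact isometric action of $\G$ on a proper geodesic space $X_0$. For instance, $X_0$ may be a Cayley graph or the universal cover of a third metric. Let $\ell_0$ be its stable translation length and $h$ its growth rate. For a set $E$ of conjugacy classes, put
\[
h(E)=\limsup_{T\to\infty}\frac1T\log\sharp\{[\gamma]\in E:\ell_0(\gamma)\le T\}.
\]
The set of all classes has growth rate $h$ \cite{CK02}.

\begin{theorem}\label{Thm: Main}
Suppose that $\ell_1\neq\ell_2$. For every $\alpha>0$ there is $\varepsilon>0$ such that, for all large $T$,
\[
\sup_{c\in\R}\ \sharp\bigl\{[\gamma]:\ \ell_0(\gamma)\le T,\ \ |\ell_1(\gamma)-\ell_2(\gamma)-c|\le e^{-\alpha T}\bigr\}\ \le\ e^{(h-\varepsilon)T}.
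\]
\end{theorem}

Taking $c=0$ answers Question \ref{Que}.

\begin{corollary}\label{Cor: Rigid}
Every set $E$ with $h(E)=h$ is spectrally rigid. In particular, $E$ is spectrally rigid if $\limsup T^A E(T)>0$ for some $A$.
\end{corollary}

Combining this with the rigidity theorems quoted above, we obtain isometries.

\begin{corollary}
Suppose that $\ell_1=\ell_2$ on a set $E$ with $h(E)=h$. Then $M_1$ and $M_2$ are isometric in each of the following cases:
\begin{enumerate}
\item they are surfaces;
\item one of them is locally symmetric;
\item $M_2$ is obtained from $M_1$ by a perturbation of the metric which is small in the sense of \cite{GL19}.
\end{enumerate}
\end{corollary}

\begin{remark}
(1) The growth condition is optimal. If $X_0$ is the universal cover of a negatively curved metric, there are non-rigid sets with $h(E)$ arbitrarily close to $h$; see \cite[\S1]{Can26}.

(2) By Cantrell's examples, Theorem \ref{Thm: Main} is false for trees. It is therefore false for CAT$(-1)$ spaces and for general actions with contracting elements. We use smoothness in an essential way.

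(3) We do not prove the Burns--Katok conjecture. Corollary \ref{Cor: Rigid} shows that it is equivalent to its version for any set of full growth. The constant $\varepsilon$ is obtained by contradiction and is not effective.
\end{remark}

\subsection{Key technique: differentiating along a thick set}

When $\ell_1-\ell_2$ has mean zero, the central limit theorem gives the bound $T^{-1/2}$. To go further, one has to control $\ell_1-\ell_2$ at exponentially small scales. This is a non-integrability problem of the type studied by Dolgopyat \cite{Dol98}. Here, however, there are two smooth structures, and the horospherical foliations are only H\"older continuous.

We start from the formula
\[
-2(\xi|\eta)=\min\,(B_\xi+B_\eta)
\]
for the Gromov product in terms of Busemann functions. The right-hand side is a smooth function of $B_\xi$, although it is a rough function of $\xi$. Its derivative in a direction $\phi$ is the value of $\phi$ at a point of the geodesic $(\xi,\eta)$. This value depends \emph{smoothly} on $\eta$ along the horospheres centred at $\xi$.

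If Theorem \ref{Thm: Main} fails, the two cross ratios nearly agree on a large product set. A Sard lemma allows us to differentiate this relation in $\xi$, with a loss whose exponent does not depend on the order of approximation. It follows that the boundary map is extremely close to a smooth map on a thick set. Zooming in along this set shows that the boundary map is smooth along horospheres. The same differentiated relation then shows that it is symplectic, and this gives $\ell_1=\ell_2$.

Several ingredients have well-known ancestors. The Sard lemma follows the ideas of Yomdin \cite{Yom83}. Producing regularity from functions which match under a conjugacy is the method of Gogolev and Rodriguez Hertz \cite{GRH2}, who apply it to contact Anosov flows under a bunching assumption. The zooming argument is related to the regularity bootstrap of de la Llave \cite{dlL92}. The symplectic interpretation of the cross ratio is due to Otal \cite{Ota92}.

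\subsection*{Structure of the paper}
Section \ref{Sec: Prelim} recalls the geometry of Busemann functions and introduces the zooming charts. Section \ref{Sec: Thick} studies thick sets, and Section \ref{Sec: Sard} proves the Sard lemma. In Section \ref{Sec: Diff} we pass from closed geodesics to cross ratios and differentiate. Theorem \ref{Thm: Main} is proved in Section \ref{Sec: Proof}.

\section{Preliminaries}\label{Sec: Prelim}

\subsection{Notations and definitions}

Let $X_1,X_2$ be the universal covers of $M_1,M_2$. They have the same dimension $d+1\ge2$. For $i=0,1,2$, fix $o_i\in X_i$ and write $|\gamma|_i=d(o_i,\gamma o_i)$. The three spaces are equivariantly quasi-isometric, and we identify their boundaries with $\partial\G\cong S^d$. We write $\|f\|_r$ for the maximum of the sup norms of $f,Df,\dots,D^rf$.

Let $\varrho\asymp e^{-c_0(\cdot|\cdot)}$ be a visual metric coming from $X_0$. Put $\rho_k=e^{-c_0k}$, and call a ball of radius $\rho_k$ a \emph{$k$-ball}. Let $\nu$ be a Patterson--Sullivan probability measure for $X_0$. By \cite{Coo93}, every $k$-ball has measure $\asymp e^{-hk}$, and $\sharp\{\gamma:|\gamma|_0\le t\}\le Ce^{ht}$.

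The spaces $X_1,X_2$ are strongly hyperbolic \cite{NS16}: for some $c>0$, the function $e^{-c(\cdot|\cdot)_o}$ satisfies the triangle inequality for every basepoint $o$. Hence, for ordinary or ideal points and large $t$,
\begin{equation}\label{EQ: strong}
(x|y)_o\le C,\quad (x|x')_o\ge t\quad\Longrightarrow\quad |(x|y)_o-(x'|y)_o|\le C'e^{-ct}.
\end{equation}

\subsection{Busemann functions and slices}\label{Sub: slices}

Let $i\in\{1,2\}$, and let $B^i_\xi$ be the Busemann function of $\xi$ on $X_i$ which vanishes at $o_i$. By the stable manifold theorem, $B^i_\xi$ is smooth, and on compact sets its derivatives of each order are bounded uniformly in $\xi$. By \eqref{EQ: strong}, the map $\xi\mapsto B_\xi^i$ is H\"older continuous in the sup norm on compact sets. Interpolation gives $\tau>0$, \emph{independent of $r$}, such that on each compact set
\begin{equation}\label{EQ: Holder}
\|B^i_\xi-B^i_{\xi'}\|_r\le C_re^{-\tau k}\qquad\text{whenever }\varrho(\xi,\xi')\le 4\rho_k .
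\end{equation}
For $\xi\ne\eta$, put
\[
\beta_i(\xi,\eta)=-2(\xi|\eta)_{o_i}=\min_{X_i}\,(B^i_\xi+B^i_\eta).
\]
The minimum is attained exactly on the geodesic from $\xi$ to $\eta$.

Let $\cG_i$ be the manifold of oriented geodesics of $X_i$, with its $\G$-invariant symplectic form $\omega_i$. As a set, $\cG_i$ consists of the pairs of distinct points of $\partial\G$. Denote by $\iota:\cG_2\to\cG_1$ the identity map. The \emph{leaves} $\{\xi\}\times\partial\G$ and $\partial\G\times\{\eta\}$ form two transverse continuous foliations of $\cG_i$ with uniformly smooth leaves.

Given a pair $(\xi_*,\eta_*)$, a \emph{slice} is a small smooth $d$-disc $\Sigma_i\subset X_i$ orthogonal to its geodesic, with coordinates $x\in\R^d$. For $(\xi,\eta)$ near $(\xi_*,\eta_*)$, the restriction of $B^i_\xi+B^i_\eta$ to $\Sigma_i$ has uniformly positive definite Hessian. Its minimum equals $\beta_i(\xi,\eta)$ and is attained at the point $x_i(\xi,\eta)$ where the geodesic crosses $\Sigma_i$. Let $Q_i=Q_i(\xi,\eta)$ be the Hessian at that point.

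The pair $(x,p)$, with $x=x_i(\xi,\eta)$ and $p=dB^i_\xi|_{\Sigma_i}=-dB^i_\eta|_{\Sigma_i}$, gives coordinates on $\cG_i$ in which $\omega_i=dp\wedge dx$. The leaves are the graphs of $dB^i_\xi$ and $-dB^i_\eta$, so they are Lagrangian. If $Y$ is tangent to the leaf of $\xi$ and $W$ to the leaf of $\eta$, with $x$-components $y$ and $w$, then
\begin{equation}\label{EQ: omega}
\omega_i(Y,W)=Q_i(w,y).
\end{equation}

\begin{lemma}\label{Lem: symplectic}
If $\iota$ is $C^1$ and $\iota^*\omega_1=\omega_2$, then $\ell_1=\ell_2$.
\end{lemma}

\begin{proof}
Consider the cross ratio
\[
[\xi,\xi';\eta,\eta']_i=\beta_i(\xi,\eta')-\beta_i(\xi,\eta)-\beta_i(\xi',\eta')+\beta_i(\xi',\eta).
\]
For a small rectangle, it equals the integral of $p\,dx$ around a loop of four arcs in leaves, with vertices $(\xi,\eta)$, $(\xi,\eta')$, $(\xi',\eta')$, $(\xi',\eta)$. By Stokes' theorem, the two cross ratios agree on small rectangles. By subdivision, they agree whenever $\xi,\xi'$ and $\eta,\eta'$ are joined by disjoint paths in $\partial\G$.

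If $\gamma\neq1$ has fixed points $\gamma^\pm$ and $\eta\ne\gamma^\pm$, then $[\gamma^-,\gamma^+;\eta,\gamma^2\eta]_i=4\ell_i(\gamma)$. Disjoint paths exist for this quadruple. When $d=1$, this is because $\gamma^2$ preserves the orientation.
\end{proof}

\subsection{Zooming charts}

Fix a large constant $R$. A \emph{marked geodesic} is a triple $(\xi,\eta,\gamma)$ such that $\gamma o_0$ lies within $R$ of a geodesic of $X_0$ from $\xi$ to $\eta$. Marked geodesics form a compact set modulo $\G$.

For $i=1,2$, take the point of the $X_i$-geodesic $(\xi,\eta)$ nearest to $\gamma o_i$, and the horosphere centred at $\xi$ through this point. Its exponential map, followed by projection from $\xi$ to infinity, gives a chart
\[
\kappa^i:U_i\to\partial\G,\qquad\kappa^i(0)=\eta .
\]
Here $U_i\subset\R^d$ is a fixed small closed ball centred at $0$, and the chart is defined up to the choice of an orthonormal frame. We take $U_2$ so small that the transition map $\theta=(\kappa^1)^{-1}\kappa^2:U_2\to U_1$ is always defined.

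We say that $\iota$ is \emph{leafwise $C^r$} if the maps $\theta$ of all marked geodesics are uniformly bounded in $C^r$ on a fixed neighbourhood of $0$. Since geodesics can be reversed, this is a condition on both foliations. Journ\'e's theorem \cite{Jou88} says that a function which is uniformly $C^\infty$ along two transverse continuous foliations with uniformly smooth leaves is $C^\infty$. Thus, if $\iota$ is leafwise $C^r$ for every $r$, then $\iota$ is smooth.

Given a marked geodesic $(\xi,\eta,1)$, choose $\gamma_0=1,\gamma_1,\gamma_2,\dots$ so that $(\xi,\eta,\gamma_k)$ is marked and $\gamma_ko_0$ lies at distance $k+O(1)$ from $o_0$ towards $\eta$. The corresponding charts $\kappa_k^i$ are the charts of \emph{level} $k$. Put
\[
\psi^i_{l,k}=(\kappa^i_l)^{-1}\kappa^i_k,\qquad \theta_{l,k}=(\kappa^1_l)^{-1}\kappa^2_k .
\]
By the Morse lemma, $\psi^i_{l,k}$ is the map between horospheres obtained by flowing towards $\xi$ for a time comparable to $k-l$. It is a composition of uniformly smooth contractions. Hence there are constants $0<\lambda<\Lambda$ and $j_0$ such that, for $j=k-l\ge j_0$, the map $\psi=\psi^i_{l,k}:U_i\to U_i$ fixes $0$ and satisfies:
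\begin{itemize}
\item[(Z1)] $e^{-\Lambda j}|y|\le|D\psi\,y|\le e^{-\lambda j}|y|$, and $\|\psi\|_r\le C_re^{-\lambda j}$ for each $r$;
\item[(Z2)] $\psi^{-1}$ is defined on the ball of radius $e^{-\Lambda j}$, where $|D^q\psi^{-1}|\le C_qe^{q\Lambda j}$ for each $q\geq1$.
\end{itemize}
In particular, $|\theta_{l,k}|\le Ce^{-\lambda(k-l)}$. A slice coordinate $x_i(\xi,\cdot)$ differs from $(\kappa^i_0)^{-1}$ by a local diffeomorphism which, together with its inverse, is uniformly smooth. After a translation, it can therefore serve as the chart of level $0$.

\begin{lemma}\label{Lem: LY}
Let $K>0$ and $r>K/\lambda$. For every large $L$ there are $\delta',C>0$ with the following property. For $\psi=\psi^i_{k,k+L}$, every $f\in C^r(U_i)$ and every $\delta'$-dense set $Z\subset U_i$,
\[
\|f\circ\psi\|_r\le\|f\|_r\qquad\text{and}\qquad\|f\circ\psi\|_r\le e^{-KL}\|f\|_r+C\sup_Z|f| .
\]
\end{lemma}

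\begin{proof}
By (Z1), the derivatives of $f\circ\psi$ of orders $1,\dots,r$ are at most $C_re^{-\lambda L}\|f\|_r$. This gives the first inequality. The chain rule also gives
\[
\|f\circ\psi\|_r\le e^{-r\lambda L}\|f\|_r+C_r\|f\|_{r-1}.
\]
Now use $\|f\|_{r-1}\le t\|f\|_r+C_t\|f\|_0$ and $\|f\|_0\le\sup_Z|f|+\delta'\|f\|_r$, choosing first $t$ and then $\delta'$ small.
\end{proof}

Finally, we recall a consequence of the transitivity of the geodesic flow.
\begin{itemize}
\item[(D)] Every non-empty open subset of $\partial\G$ contains a point $\eta$ such that every geodesic ending at $\eta$ has dense forward orbit in $T^1M_2$.
\end{itemize}

\section{Thick sets}\label{Sec: Thick}

\begin{convention}
From now on, $m$ runs through an infinite set of positive integers. Sets, points and functions may depend on $m$, while constants do not. Assertions are made for large $m$, and we pass to subsequences freely.
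\end{convention}

\begin{definition}
Let $\eta\in S\subset\partial\G$ and $0<\delta<1$. The level $k$ is \emph{$\delta$-full} if every point within $\rho_k/\delta$ of $\eta$ lies within $\delta\rho_k$ of $S$. The pair $(S,\eta)$ is \emph{thick} if, for each fixed $\delta$, the number of levels $k\ge m$ which are not $\delta$-full is $o(m)$.
\end{definition}

Let $(\xi,\eta,1)$ be marked, and write $S_k=(\kappa^i_k)^{-1}(S)$. The image of $\kappa^i_k$ lies within $C\rho_k$ of $\eta$, and $\gamma_k^{-1}$ is $C/\rho_k$-Lipschitz. Moreover, the charts $\gamma_k^{-1}\kappa^i_k$ belong to a compact family. So for every $\delta'>0$ there is $\delta>0$ such that $S_k$ is $\delta'$-dense in $U_i$ at every $\delta$-full level. When we apply Lemma \ref{Lem: LY}, we fix such a $\delta$ and simply speak of \emph{full} levels.

The next lemma is a form of the mean porosity estimate \cite{KR97}. We prove it by Bojarski's maximal function argument \cite{Boj88}.

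\begin{lemma}\label{Lem: thick}
Let $S$ be a Borel subset of an $m$-ball $\Omega$, with $\nu(S)\ge e^{-o(m)}\nu(\Omega)$. Then $(S,\eta)$ is thick for some $\eta\in S$.
\end{lemma}

\begin{proof}
Fix $\delta$. The constants below depend on it. For each $k\ge m$, choose a maximal $\delta\rho_k/2$-separated subset of
\[
\{y:\ \delta\rho_k\le\varrho(y,S)\le\rho_k/\delta\},
\]
and take the open balls $I$ of radius $\delta\rho_k/4$ around its points. Balls with the same $k$ are disjoint, and their points lie at distance $\asymp\rho_k$ from $S$. Hence $\sum_I1_I\le C1_{C\Omega}$.

Put $F=\sum_I1_{8\delta^{-2}I}$. For $\eta\in S$, the number of levels $k\ge m$ which are not $\delta$-full is at most $F(\eta)$. Let $p\ge2$, and let $\varphi\ge0$ have norm one in the dual space $L^{p'}(\nu)$. Since $\nu$ is doubling, the uncentred maximal operator $\mathcal M$ has norm $O(p)$ on $L^{p'}$. Therefore
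\[
\int F\varphi\,d\nu\le C\sum_I\nu(I)\inf_I\mathcal M\varphi\le C\int_{C\Omega}\mathcal M\varphi\,d\nu\le Cp\,\nu(\Omega)^{1/p}.
\]
Thus $\|F\|_{L^p}\le Cp\,\nu(\Omega)^{1/p}$ for all $p\ge 2$, and so $\nu\{F>t\}\le Ce^{-ct}\nu(\Omega)$.

For each $\delta=1/l$ with $l\ge2$, choose $t_l=o(m)$ for which this bound is at most $2^{-l}\nu(S)$. Some point of $S$ avoids all these exceptional sets.
\end{proof}

A thick set cannot be very close to an algebraic hypersurface. It is important that the exponent below is independent of the degree.

\begin{lemma}\label{Lem: hypersurface}
Let $(S,\eta)$ be thick, let $(\xi,\eta,1)$ be marked, and let $x=x_1(\xi,\cdot)$ be a slice coordinate defined on $S$. Fix $D$. For every non-zero polynomial $P$ of degree at most $D$, some point of $x(S)$ is at distance more than $e^{-(2\Lambda+1)m}$ from $\{P=0\}$.
\end{lemma}

\begin{proof}
Suppose not, and normalise $P$ so that its largest coefficient has modulus one. Let $P_k=P\circ x\circ\kappa^1_k$. We use Lemma \ref{Lem: LY} with $K=2D\Lambda+2$ and $r\ge D$.

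Let $m\le k\le2m$. By (Z1), every point of $S_k$ at a fixed positive distance from $\partial U_1$ lies within $e^{\Lambda k}e^{-(2\Lambda+1)m}\le e^{-m}$ of a zero of $P_k$. So $|P_k|\le e^{-m}\|P_k\|_r$ at these points. Consequently $\|P_{k+L}\|_r\le2e^{-KL}\|P_k\|_r$ at full levels. At the other levels, $\|P_{k+L}\|_r\le\|P_k\|_r$. Starting from level $m$, we reach $k\in[2m-L,2m]$ with
\[
\|P_k\|_r\le e^{-(K-1)m}.
\]
On the other hand, the coefficients of $P$ are controlled by its $D$-jet at $x(\eta)$. By (Z2), this gives $1\le Ce^{D\Lambda k}\|P_k\|_r\le Ce^{-m}$, a contradiction.
\end{proof}

We now show that approximate smoothness on one thick set forces smoothness everywhere.

\begin{proposition}\label{Prop: smooth}
Fix integers $r\ge(2\Lambda+1)/\lambda+3$ and $C_1\ge1$, and put $k_1=C_1m$. Let $(S,\eta)$ be thick and let $(\xi,\eta,1)$ be marked. Suppose that there is $H:U_2\to\R^d$ with
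\[
H(0)=0,\qquad\|H\|_r\le1,\qquad|H-\theta_{0,k_1}|\le e^{-7\Lambda k_1}\ \text{ on }S_{k_1}.
\]
Then $\iota$ is leafwise $C^{r-2}$.
\end{proposition}

\begin{proof}
We zoom in on the source and on the target at different speeds. Use Lemma \ref{Lem: LY} with $K=2\Lambda+1$ and a large $L$. Then fix $J$ large compared with $L$ and with the constants of that lemma.

A \emph{state} consists of levels $l<k$ and a map $H$ such that $H(0)=0$, $\|H\|_r\le1$ and $|H-\theta_{l,k}|\le\mathsf e$ on $S_k$. We call $\mathsf e$ the \emph{error} and $k-l$ the \emph{lag}. Given a state with small error, put $H'=H\circ\psi^2_{k,k+L}$ and pass to a new state as follows.

\smallskip
\textbf{Case 1:} the level $k$ is not full, or the lag is less than $J$. The new state is $(l,k+L,H')$. The error does not increase, and the lag increases by $L$.

\smallskip
\textbf{Case 2:} the level $k$ is full and the lag is at least $J$. On $S_k$ we have $|H|\le Ce^{-\lambda J}+\mathsf e$. Hence Lemma \ref{Lem: LY} gives $\|H'\|_r\le2e^{-KL}$. Both $H'$ and $\theta_{l,k+L}$ therefore take values in the ball of radius $e^{-2\Lambda L}$. Put $H''=(\psi^1_{l,l+2L})^{-1}\circ H'$. By (Z2) and the chain rule,
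\[
\|H''\|_r\le C_re^{2\Lambda L}\|H'\|_r\le1 .
\]
The new state is $(l+2L,k+L,H'')$. The error is multiplied by at most $e^{3\Lambda L}$, and the lag decreases by $L$.

\smallskip
Start from $(0,k_1,H)$ and make $\lfloor2k_1/L\rfloor$ steps. The error always stays below $e^{-\Lambda k_1}$. Consider the integer $\max\{0,\lfloor(k-l-J)/L\rfloor\}$, which is initially at most $k_1/L$. At a full level it decreases by one if it is positive, and stays zero otherwise. At any other level it increases by at most one. So at least $k_1/L-o(m)$ of our states have lag less than $J+L$.

By thickness, one of these states has $S_k$ $o(1)$-dense in $U_2$. For this state, $(\psi^1_{l,k})^{-1}\circ H$ is bounded in $C^r$ on a fixed neighbourhood of $0$, and there it differs from $\theta_{k,k}$ by $o(1)$ on $S_k$. Translate by $\gamma_k^{-1}$ and let $m\to\infty$. By compactness and the Arzel\`a--Ascoli theorem, we obtain a marked geodesic whose map $\theta$ is $C^{r-1}$ near $0$.

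It remains to spread this regularity. By (D), after moving the forward endpoint slightly, we may assume that this geodesic has dense forward orbit. Run the procedure along it, with $r-1$ in place of $r$, with $S=\partial\G$ and with error zero. As initial map take $\theta_{0,k}$, which has norm at most one for large $k$ by (Z1). Every level is now full, so the lag is eventually always less than $J+L$. Thus the maps $\theta_{k,k}$ are uniformly bounded in $C^{r-1}$ near $0$, for $k$ in an arithmetic progression.

Every marked geodesic is, modulo $\G$, a limit of markings of our geodesic at bounded distance from these $\gamma_k$. Charts at bounded distance on the same geodesic differ by uniformly smooth local diffeomorphisms. Passing to the limit proves the proposition.
\end{proof}

\section{A semialgebraic Sard lemma}\label{Sec: Sard}

Let $\cJ$ be a finite-dimensional real vector space. Let $\cP$ be the space of polynomials of degree at most $N$ on $\cJ$, and let $n=\dim\cP$. For a non-empty finite set $Y\subset\cJ$, put
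\[
V(Y)=\bigl\{z\in\cJ:\ |P(z)|\le n\max_Y|P|\ \text{ for all }P\in\cP\bigr\}.
\]
Choose points $y_i\in Y$ which maximise the absolute value of the interpolation determinant for $\cP|_Y$. There are at most $n$ of them. By Cramer's rule, there are $L_i\in\cP$ such that
\begin{equation}\label{EQ: Lagrange}
\max_Y|L_i|\le1\qquad\text{and}\qquad P=\sum_iP(y_i)L_i\ \text{ on }Y,\ \text{ for all }P\in\cP .
\end{equation}

\begin{lemma}\label{Lem: product}
Let $(\Omega^-,\mu^-)$ and $(\Omega^+,\mu^+)$ be probability spaces, let $z:\Omega^-\to\cJ$ be measurable, and let $\cE\subset\Omega^-\times\Omega^+$ have measure $a>0$. Then there are $\xi_1,\dots,\xi_{2n-1}\in\Omega^-$ such that, with $Y=\{z(\xi_j)\}_j$, both sets
\[
A=z^{-1}(V(Y)),\qquad S=\{\eta:\ (\xi_j,\eta)\in\cE\text{ for all }j\}
\]
have measure at least $a^{2n}/2$.
\end{lemma}

\begin{proof}
For a $2n$-tuple $(\xi_j)$, let $W$ be the measure of $\{\eta:(\xi_j,\eta)\in\cE\text{ for all }j\le2n\}$. This is a symmetric function, and its mean is at least $a^{2n}$ by Jensen's inequality.

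By \eqref{EQ: Lagrange}, for at least half of the indices $j$, the point $z(\xi_j)$ lies in the set $V$ associated with the other $2n-1$ points. By symmetry, the integral of $W$ over the tuples for which $j=2n$ has this property is at least $a^{2n}/2$. That integral is at most the mean of $\mu^-(A)\mu^+(S)$ over $\xi_1,\dots,\xi_{2n-1}$.
\end{proof}

Let $s:\cJ\to\R^d$ be a polynomial map of degree at most $N$, and let $M>0$. Call $z\in V(Y)$ \emph{$M$-regular} if there are $\phi_1,\dots,\phi_d\in\cJ$ such that
\[
ds_z(\phi_j)=e_j\qquad\text{and}\qquad|dP_z(\phi_j)|\le M\max_Y|P|\quad\text{for all }P\in\cP,
\]
where $e_1,\dots,e_d$ is the standard basis of $\R^d$.

\begin{lemma}\label{Lem: Sard}
There are $C$ and $D$, depending only on $N$, $d$ and $\dim\cJ$, with the following property. Suppose that $\sharp Y\le2n$, and let $W\subset V(Y)$ be the set of points which are not $M$-regular. Then $s(W)$ lies within $C/M$ of the zero set of a non-zero polynomial of degree at most $D$.
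\end{lemma}

\begin{proof}
We regard $Y$, $s$ and $M$ as parameters. By the Tarski--Seidenberg theorem, $W$ and $s(W)$ are semialgebraic of bounded complexity. By definable choice, there is a map $\zeta:s(W)\to W$ of bounded complexity with $s\circ\zeta=\mathrm{id}$. See \cite{vdD98} for these facts.

Suppose that $s(W)$ contains a coordinate cube of side $t$. The functions $L_i\circ\zeta$ are bounded by $n$. On each line parallel to an axis, they are piecewise monotone with a bounded number of pieces. So the integral of $|\partial_j(L_i\circ\zeta)|$ over the cube is at most $Ct^{d-1}$. As $\zeta$ is differentiable almost everywhere, there is a point of differentiability at which all these derivatives are at most $C/t$.

At this point put $\phi_j=\partial_j\zeta$, so that $ds(\phi_j)=e_j$. For $P\in\cP$, the polynomial $P-\sum_iP(y_i)L_i$ vanishes on $Y$, hence on $V(Y)$. Therefore
\[
|dP(\phi_j)|=\Bigl|\sum_iP(y_i)\,\partial_j(L_i\circ\zeta)\Bigr|\le\frac{nC}{t}\max_Y|P| .
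\]
Since $\zeta$ takes values in $W$, this forces $t\le nC/M$.

It follows that every point of $s(W)$ lies within $C'/M$ of the boundary of $s(W)$. This boundary is contained in the zero set of the product of the non-zero polynomials which define $s(W)$.
\end{proof}

\section{Differentiating the cross ratio}\label{Sec: Diff}

In the rest of the paper, we assume that the estimate of Theorem \ref{Thm: Main} fails for some $\alpha>0$ and every $\varepsilon>0$. Our goal is to prove that $\ell_1=\ell_2$.

\subsection{From closed geodesics to pairs of boundary points}

\begin{proposition}\label{Prop: pairs}
For infinitely many $m$, there are $m$-balls $\Omega^-,\Omega^+$, a Borel set $\cE\subset\Omega^-\times\Omega^+$ and functions $F,G$ on $\partial\G$ such that:
\begin{enumerate}
\item $(\xi,\eta,1)$ is marked for all $\xi\in\Omega^-$ and $\eta\in\Omega^+$;
\item $\nu\otimes\nu(\cE)\ge e^{-o(m)}\nu(\Omega^-)\nu(\Omega^+)$;
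\item for each fixed $K$ and large $m$,
\[
|\beta_1(\xi,\eta)-\beta_2(\xi,\eta)-F(\xi)-G(\eta)|\le e^{-Km}\qquad\text{on }\cE .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
At most $Ce^{ht}$ classes have $\ell_0\le t$. So, by pigeonholing, for a sequence $T\to\infty$ there are $e^{(h-o(1))T}$ classes with $\ell_0\in[T,T+1]$ on which $\ell_1-\ell_2$ is constant up to $e^{-\alpha T}$.

Represent each of them by an element $\gamma$ for which $o_0$ is at bounded distance from a geodesic joining the fixed points of $\gamma$. Write $\gamma=bwa$, where $|b|_0,|w|_0,|a|_0$ are all $T/3+O(1)$ and the points
\[
\dots,\ a^{-1}o_0,\ o_0,\ bo_0,\ bwo_0,\ \gamma o_0,\ \dots
\]
lie, in this order, at bounded distance from that geodesic.

For $i=1,2$, let $(y_k)$ be the corresponding sequence in $X_i$, so that $y_{k+3}=\gamma y_k$. By the Morse lemma, it lies in order near the axis of $\gamma$, with gaps at least $cT$. By \eqref{EQ: strong} with basepoint $y_k$, for $k\ge2$,
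\[
d(y_0,y_{k+1})-d(y_0,y_k)=d(y_{k-1},y_{k+1})-d(y_{k-1},y_k)+O(e^{-cT}).
\]
Averaging over $k$, we obtain
\begin{equation}\label{EQ: length}
\ell_i(\gamma)=|ab|_i+|bw|_i+|wa|_i-|a|_i-|b|_i-|w|_i+O(e^{-cT}).
\end{equation}

Attach to $a$ a $(T/3)$-ball $I_a$ whose centre has Gromov product at least $T/3-C$ with $a^{-1}o_0$. Attach to $b$ a ball $I'_b$ in the same way, using $bo_0$. For $(\xi,\eta)\in I_a\times I'_b$, the Gromov product of $\xi$ and $\eta$ is bounded, and \eqref{EQ: strong} gives
\begin{equation}\label{EQ: junction}
|ab|_i-|a|_i-|b|_i=\beta_i(\xi,\eta)+O(e^{-cT}).
\end{equation}

There are at most $Ce^{hT/3}$ choices for $w$. Fix one which occurs for $e^{(2h/3-o(1))T}$ pairs $(a,b)$. Each ball $I_a$ meets boundedly many others, and so does each $I_b'$. After discarding all but a fixed proportion of the pairs, we may thus assume that the balls $I_a$ are disjoint and that the balls $I'_b$ are disjoint.

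The union $\cE'$ of the products $I_a\times I'_b$ has measure at least $e^{-t}$, where $1\le t=o(T)$. By \eqref{EQ: length} and \eqref{EQ: junction}, on $\cE'$ the function $\beta_1-\beta_2$ is the sum of a function of $a$ and a function of $b$, up to $O(e^{-cT})$. This defines $F$ and $G$.

Put $m=\lceil\sqrt{tT}\,\rceil$, so that $t=o(m)$ and $m=o(T)$. Cover $\partial\G$ by $m$-balls with bounded overlap. Choose two of them whose product meets $\cE'$ in relative measure at least $ce^{-t}$, and let $\cE$ be this intersection. Property (1) holds if $R$ was chosen large enough.
\end{proof}

\subsection{Jets of Busemann functions}

Let $\xi^m,\eta^m$ be the centres of $\Omega^-,\Omega^+$. We may assume that they converge to a pair of distinct points, and we fix slices $\Sigma_1,\Sigma_2$ for this pair. Translate the coordinates so that $x_i(\xi^m,\eta^m)=0$. From now on, Busemann functions are restricted to the slices. By \eqref{EQ: Holder}, we have $x_i=O(e^{-\tau m})$ on $\Omega^-\times2\Omega^+$.

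Let $N$ be a large integer, and put
\[
\epsilon=e^{-(N-1)\tau m},\qquad M=e^{(2\Lambda+2)m}.
\]
Multiplicative constants may depend on $N$, but the exponent in $M$ does not. We always take $N$ so large that $M^2\epsilon\to0$.

\begin{proposition}\label{Prop: diff}
There are $\xi_0\in\Omega^-$, a thick pair $(S,\eta_0)$ with $S\subset\Omega^+$, and polynomials $\phi^i_j$ on $\R^d$ $(i=1,2;\ 1\le j\le d)$, of degree at most $N$ and with coefficients $O(M)$, with the following properties. For $\eta\in2\Omega^+$, write $x_i(\eta)=x_i(\xi_0,\eta)$ and
\[
u_j(\eta)=\phi^1_j(x_1(\eta))-\phi^2_j(x_2(\eta)),\qquad w^i_j(\eta)=Q_i(\xi_0,\eta)^{-1}\nabla\phi^i_j(x_i(\eta)).
\]
Then:
\begin{enumerate}
\item $w^1_j(\eta_0)=-e_j+O(M\epsilon)$;
\item $u_j(\eta)=u_j(\eta_0)+O(M\epsilon)$ for all $\eta\in S$;
\item if $\iota$ is smooth, and $\theta^s_\eta$ denotes the map $x_2(\xi,\eta)\mapsto x_1(\xi,\eta)$ with $\eta$ fixed, then
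\[
w^1_j(\eta)=D\theta^s_\eta(x_2(\eta))\,w^2_j(\eta)+O(M\epsilon)\qquad\text{for all }\eta\in2\Omega^+.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: finite-dimensional approximation.} Let $\cJ$ be the space of pairs $z=(z_1,z_2)$ of polynomials of degree at most $N$ on $\R^d$. For $\xi\in\Omega^-$, let $z_i(\xi)$ be the Taylor polynomial of degree $N$ of $B^i_\xi-B^i_{\xi^m}$ at $0$. Then $z(\xi)=O(e^{-\tau m})$ by \eqref{EQ: Holder}.

For $\eta\in2\Omega^+$ and $z$ in a fixed small neighbourhood of $0$, the function $B^i_{\xi^m}+z_i+B^i_\eta$ is uniformly convex on $\Sigma_i$. Denote by $\hat\beta_i(z,\eta)$, $\hat x_i(z,\eta)$ and $\hat Q_i(z,\eta)$ its minimum, its minimum point and its Hessian at that point. These are smooth functions of $z$, with bounds uniform in $\eta$ and $m$. For $\phi=(\phi^1,\phi^2)\in\cJ$, differentiation gives
\begin{equation}\label{EQ: envelope}
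d\hat\beta_i(\phi)=\phi^i(\hat x_i),\qquad d\hat x_i(\phi)=-\hat Q_i^{-1}\nabla\phi^i(\hat x_i).
\end{equation}
The function $B^i_{\xi^m}+z_i(\xi)-B^i_\xi$ vanishes to order $N+1$ at $0$, and $\hat x_i(z(\xi),\eta)=O(e^{-\tau m})$. Therefore
\begin{equation}\label{EQ: approx}
(\hat\beta_i,\hat x_i,\hat Q_i)(z(\xi),\eta)=(\beta_i,x_i,Q_i)(\xi,\eta)+O(\epsilon).
\end{equation}

\textbf{Step 2: choice of the points.} Apply Lemma \ref{Lem: product} to $\cE$ and $z$, with the normalised restrictions of $\nu$. We obtain a finite set $Y\subset z(\Omega^-)$, and sets $A\subset\Omega^-$, $S\subset\Omega^+$ of relative measure $e^{-o(m)}$. By Lemma \ref{Lem: thick}, both sets have thick points. Let $\eta_0$ be one for $S$.

Let $s$ be the Taylor polynomial of degree $N$ of $\hat x_1(\cdot,\eta_0)$ at $z=0$. Then $s(z(\xi))=x_1(\xi,\eta_0)+O(\epsilon)$. Suppose that no point of $z(A)$ is $M$-regular. By Lemma \ref{Lem: Sard}, the set $x_1(A,\eta_0)$ then lies within $O(M^{-1}+\epsilon)$ of an algebraic hypersurface of bounded degree. This contradicts Lemma \ref{Lem: hypersurface}, applied to $A$ on the leaf of $\eta_0$.

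So $z(\xi_0)$ is $M$-regular for some $\xi_0\in A$. Let $\phi_j=(\phi_j^1,\phi_j^2)$ be the corresponding vectors. Testing the regularity inequality on the coordinate functions of $\cJ$ shows that $\phi_j=O(M)$.

\smallskip
\textbf{Step 3: differentiation.} Let $\Phi$ be a function near $0\in\cJ$ whose derivatives of orders $1,\dots,N+1$ are uniformly bounded. On $z(\Omega^-)$, it differs from its Taylor polynomial of degree $N$ by $O(\epsilon)$, and so does its differential. Hence
\begin{equation}\label{EQ: Markov}
\Phi=O(\epsilon)\text{ on }Y\quad\Longrightarrow\quad d\Phi_{z(\xi_0)}(\phi_j)=O(M\epsilon).
\end{equation}
In each application below, we evaluate $d\Phi$ by \eqref{EQ: envelope}. We then remove the hats by \eqref{EQ: approx}, at a cost $O(M\epsilon)$.

Assertion (1) follows from $ds(\phi_j)=e_j$ and \eqref{EQ: Markov} for $\Phi=\hat x_1(\cdot,\eta_0)-s$. For (2), take
\[
\Phi=(\hat\beta_1-\hat\beta_2)(\cdot,\eta)-(\hat\beta_1-\hat\beta_2)(\cdot,\eta_0)-G(\eta)+G(\eta_0).
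\]
This is $O(\epsilon)$ on $Y$, by the definition of $S$ and Proposition \ref{Prop: pairs}(3). For (3), take $\Phi=\hat x_1(\cdot,\eta)-\theta^s_\eta(\hat x_2(\cdot,\eta))$, which is $O(\epsilon)$ on all of $z(\Omega^-)$.
\end{proof}

\section{Proof of the main theorem}\label{Sec: Proof}

We apply Proposition \ref{Prop: diff} with several values of $N$, and we zoom along the marked geodesic $(\xi_0,\eta_0,1)$. The slice coordinates $x_i(\cdot)$, centred at $x_i^0=x_i(\eta_0)$, serve as the charts of level $0$. Write $\phi^i=(\phi^i_1,\dots,\phi^i_d):\R^d\to\R^d$ and $u=(u_1,\dots,u_d)$.

\subsection{The boundary map is smooth}

\begin{proposition}\label{Prop: iota smooth}
The map $\iota$ is smooth.
\end{proposition}

\begin{proof}
Fix a large $r$. Choose an integer $C_1\ge2$ such that $k_1=C_1m$ satisfies $e^{-\lambda k_1}\le M^{-2r-4}$. This choice does not depend on $N$. Now choose $N$ so that $M\epsilon\le e^{-8\Lambda k_1}$.

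By Proposition \ref{Prop: diff}(1), $D\phi^1(x_1^0)$ is within $o(1)$ of $-Q_1(\xi_0,\eta_0)$, which is uniformly invertible. All derivatives of $\phi^1$ and $\phi^2$ are $O(M)$. By the inverse function theorem, $\phi^1$ has a uniformly Lipschitz inverse on a ball of radius $c/M$ about $\phi^1(x_1^0)$. The $q$-th derivative of this inverse is $O(M^q)$. So
\[
H_0(x)=(\phi^1)^{-1}\bigl(\phi^1(x^0_1)+\phi^2(x)-\phi^2(x_2^0)\bigr)
\]
is defined for $|x-x_2^0|\le M^{-3}$. It maps $x_2^0$ to $x_1^0$, and $D^qH_0=O(M^{2q})$.

If $\eta$ lies in the image of $\kappa^2_{k_1}$, then $|x_i(\eta)-x_i^0|\le Ce^{-\lambda k_1}$ for $i=1,2$. If moreover $\eta\in S$, then Proposition \ref{Prop: diff}(2) gives
\[
H_0(x_2(\eta))=x_1(\eta)+O(M\epsilon).
\]
Thus $H=H_0\circ x_2\circ\kappa^2_{k_1}-x_1^0$ vanishes at $0$ and differs from $\theta_{0,k_1}$ by at most $e^{-7\Lambda k_1}$ on $S_{k_1}$. By (Z1), $\|H\|_r\le CM^{2r}e^{-\lambda k_1}\le1$.

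By Proposition \ref{Prop: smooth}, $\iota$ is leafwise $C^{r-2}$. Since $r$ is arbitrary, Journ\'e's theorem completes the proof.
\end{proof}

\subsection{The boundary map is symplectic}

\begin{proposition}\label{Prop: iota symplectic}
The form $\sigma=\iota^*\omega_1-\omega_2$ vanishes.
\end{proposition}

\begin{proof}
Suppose that $\sigma\ne0$. We shall obtain incompatible lower and upper bounds for $u$.

Fix a Riemannian metric on $\cG_2$ to measure $\sigma$. The form $\sigma$ is continuous and $\G$-invariant. By (D), it cannot vanish identically on an open piece of a leaf. By compactness, there is $c>0$ such that
\[
\max_{\{\xi\}\times\kappa^2(U_2)}|\sigma|\ge c\qquad\text{for every marked geodesic }(\xi,\eta,1).
\]
On $\{\xi_0\}\times\kappa^2_k(U_2)$, the differential of $\gamma_k^{-1}$ is conjugate to that of the geodesic flow for a time $O(k)$. So there is a constant $\Lambda'$ such that, for each large $k$, some $\eta$ in the image of $\kappa^2_k$ satisfies
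\begin{equation}\label{EQ: sigma lower}
|\sigma_{(\xi_0,\eta)}|\ge e^{-\Lambda'k}.
\end{equation}

Choose the constants in the following order. First, take an integer $C_1\ge2$ such that $k_1=C_1m$ satisfies $e^{-\lambda k_1}\le M^{-2}$. Next, put $K=2(\Lambda+\Lambda')+\lambda+1$, and take $r,L$ as in Lemma \ref{Lem: LY}. Finally, take $N$ so that $M\epsilon\le e^{-Kk_1}$. Put
\[
f_k=u\circ\kappa^2_k-u(\eta_0).
\]

\smallskip
\textbf{Lower bound.} Let $\theta^u$ be the map $x_2(\eta)\mapsto x_1(\eta)$ on the leaf of $\xi_0$. Both foliations are Lagrangian for both forms. So, by \eqref{EQ: omega}, $|\sigma_{(\xi_0,\eta)}|$ is comparable to the norm of the bilinear form
\[
\sigma_\eta(w,y)=Q_1(D\theta^s_\eta\,w,\,D\theta^u\,y)-Q_2(w,y).
\]
As a function of $x_2$, we have $u_j=\phi^1_j\circ\theta^u-\phi^2_j$. Proposition \ref{Prop: diff}(3) gives, for unit vectors $y$,
\[
du_j(y)=Q_1(w_j^1,D\theta^uy)-Q_2(w_j^2,y)=\sigma_\eta(w^2_j(\eta),y)+O(M\epsilon).
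\]

Let $k\ge k_1$, and let $\eta$ lie in the image of $\kappa^2_k$, which is contained in $2\Omega^+$. Then $|x_1(\eta)-x_1^0|=O(M^{-2})$, so $w_j^1(\eta)=-e_j+o(1)$ by Proposition \ref{Prop: diff}(1). By assertion (3), the matrix with columns $w^2_j(\eta)$ has uniformly bounded inverse. Choosing $\eta$ as in \eqref{EQ: sigma lower} and using (Z1), we obtain
\begin{equation}\label{EQ: lower}
\|f_k\|_r\ge e^{-\Lambda k}\bigl(ce^{-\Lambda'k}-CM\epsilon\bigr).
\end{equation}

\smallskip
\textbf{Upper bound.} Since $\theta^u$ is uniformly smooth, $\|f_{k_1}\|_r\le CM$. By Proposition \ref{Prop: diff}(2), $f_k=O(M\epsilon)$ on $S_k$. Lemma \ref{Lem: LY} gives
\[
\|f_{k+L}\|_r\le e^{-KL}\|f_k\|_r+CM\epsilon
\]
at full levels, and $\|f_{k+L}\|_r\le\|f_k\|_r$ at the others. Since $(S,\eta_0)$ is thick, we reach a level $k\in[2k_1,2k_1+L]$ with
\[
\|f_k\|_r\le CMe^{-Kk_1+o(m)}+CM\epsilon\le e^{-(2\Lambda+2\Lambda'+1)k_1}.
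\]
At this level, \eqref{EQ: lower} gives $\|f_k\|_r\ge c'e^{-(2\Lambda+2\Lambda')k_1}$. This is a contradiction for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: Main}]
If the estimate fails, Propositions \ref{Prop: iota smooth} and \ref{Prop: iota symplectic} show that $\iota$ is smooth and symplectic. Lemma \ref{Lem: symplectic} then gives $\ell_1=\ell_2$, contrary to the hypothesis.
\end{proof}

\end{document}
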